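\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\nul}{Nullity}

\begin{document}

\title{Second variation of higher order energies at small hyperspheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The small hypersphere $\s^m(1/\sqrt r)\subset\s^{m+1}$ is the basic non-harmonic critical point of the $r$-energy and of the Eells--Sampson $r$-energy. We prove that, for both functionals and for all $r\geq2$ and $m\geq1$, its index is $1$ and its nullity is $(m+1)(m+2)/2$. This settles, in a stronger form, a conjecture of Branding on the normal index. We also prove that the $k$-fold $r$-harmonic circle in $\s^2$ has index $2k-1$ and nullity $3$ for every $r$, as conjectured by Branding, Montaldo, Oniciuc and Ratto. Finally, we show that for every $r\geq4$ the two functionals can have different indices at a common critical point, and that each has critical points which are not critical for the other.
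\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi:M\to N$ be a smooth map between Riemannian manifolds, with $M$ compact and connected. Let $d$ and $d^*$ be the exterior differential and its adjoint on forms with values in $\varphi^{-1}TN$. The critical points of the \emph{energy} $E_1(\varphi)=\frac12\int_M|d\varphi|^2\,dv_M$ are the \emph{harmonic maps}, that is, the maps whose \emph{tension field} $\tau(\varphi)=-d^*d\varphi$ vanishes.

Eells and Sampson \cite{ES} (see also \cite{EL}) proposed the higher order functionals
\begin{equation}\label{ES}
E_r^{ES}(\varphi)=\frac12\int_M|(d+d^*)^r\varphi|^2\,dv_M\,,\qquad r\geq2\,.
\end{equation}
A second family, studied by Wang \cite{Wa} and Maeta \cite{Ma}, is built from the rough Laplacian $\overline\Delta=d^*d$ on sections:
\begin{equation}\label{Er}
E_r(\varphi)=\frac12\int_M\langle\overline\Delta^{\,r-2}\tau(\varphi),\tau(\varphi)\rangle\,dv_M\,.
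\end{equation}
Their critical points are called \emph{ES-$r$-harmonic} and \emph{$r$-harmonic} maps respectively, and they are \emph{proper} if they are not harmonic. For $r=2$ both functionals are the bienergy. They also agree if $r=3$ or $\dim M=1$. In general they differ, because $d^2\neq0$. We refer to \cite{BMOR} for background.

At a critical point $\varphi$ of $E_r$, the Hessian $H$ is a symmetric bilinear form on the smooth sections of $\varphi^{-1}TN$. We denote by $\Index(\varphi)$ the maximal dimension of a subspace on which $H$ is negative definite, and by $\nul(\varphi)$ the dimension of the kernel of $H$. The symbols $H^{ES}$, $\Index^{ES}$ and $\nul^{ES}$ refer to $E_r^{ES}$. These integers do not change if the metric of $M$ is multiplied by a constant. For a hypersurface, the \emph{normal index} is the index of the restriction of the Hessian to normal vector fields.

For $r=2$ several exact values are known, see \cite{LO,MOR,MOR2,Ou,Si}. For $r\geq3$ the Hessian is an operator of order $2r$ with a very long expression \cite{Ma}. To our knowledge, the index of the standard proper examples has been computed only for $r=3,4$, and then only for curves \cite{BMOR} or for normal variations \cite{B3,B4}. The aim of this paper is to treat all orders and all variations at once.

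Our starting point is the method of Montaldo, Oniciuc and Ratto \cite{MOR}, which develops that of \cite{LO}. One writes the Hessian in a frame adapted to the map, splits it along the eigenspaces of the Laplacian, and reads off the signs from small matrices. We also use their reduction to equivariant variations. The new ingredient is an identity (Lemma~\ref{taylor}) which expresses both $E_r$ and $E_r^{ES}$ as one combination of $E_1$ and $E_2$ plus a nonnegative remainder. It produces a closed formula for the two Hessians, without any use of the Euler--Lagrange equations.

All our examples arise as follows. Let $\psi:M\to\s^n$ be an \emph{eigenmap}, i.e., a harmonic map such that $|d\psi|^2=\Lambda$ is a positive constant. Equivalently, $\Delta\psi=\Lambda\psi$, where $\Delta$ is the nonnegative Laplacian. Throughout the paper we put
\begin{equation}\label{map}
q=r-1\,,\qquad s=\frac1{\sqrt r}\,,\qquad c=\sqrt{1-\frac1r}\,,\qquad \varphi=(s\,\psi,\,c):M\to\s^{n+1}\subset\R^{n+1}\times\R\,.
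\end{equation}
The map $\varphi$ is proper $r$-harmonic and proper ES-$r$-harmonic (see \cite{MR,BMOR}, or Proposition~\ref{hessian}). We now describe the results. They are proved in Sections~\ref{proofs} and~\ref{reduced}.

\begin{example}
If $\psi$ is the identity of $\s^m$, then $\varphi$ is, up to a homothety of the domain, the inclusion of the small hypersphere. Its index and nullity for $r=2$ were found by Loubeau and Oniciuc \cite{LO}. Branding proved that the normal index is $1$ for $r=3$ in \cite{B3}, and for both functionals when $r=4$ in \cite{B4}. He conjectured that the normal index of the $r$-harmonic hypersphere is $1$ for every $r$. We shall prove:

\begin{theorem}\label{sphere}
For all $r\geq2$ and $m\geq1$, the inclusion $\varphi:\s^m(1/\sqrt r)\hookrightarrow\s^{m+1}$ satisfies
\[
\Index(\varphi)=\Index^{ES}(\varphi)=1\,,\qquad \nul(\varphi)=\nul^{ES}(\varphi)=\frac{(m+1)(m+2)}2\,.
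\]
Both Hessians are negative on the unit normal field, and their kernel consists of the restrictions of the Killing fields of $\s^{m+1}$. In particular, the normal index is $1$.
\end{theorem}

This is a special case of a spectral criterion. Let $0<\lambda_1<\lambda_2<\ldots$ be the distinct positive eigenvalues of $\Delta$ on $M$.

\begin{theorem}\label{general}
Let $r\geq2$ and let $\psi:M^m\to\s^n$ be a minimal isometric immersion. Assume that
\begin{itemize}
\item[(a)] $\lambda_1=m$;
\item[(b)] $\lambda_2>\frac43\,m$ and $\lambda_2\geq\frac r{r-1}\,m$;
\item[(c)] $\int_M f_1f_2f_3\,dv_M=0$ for all eigenfunctions $f_1,f_2,f_3$ with eigenvalue $\lambda_1$.
\end{itemize}
Then, for both functionals, the map $\varphi$ in \eqref{map} has index $1$ and nullity
\[
n+1+\dim\left\{X:M\to\R^{n+1}\ :\ \Delta X=mX,\ \langle X,\psi\rangle\equiv0\right\}.
\]
\end{theorem}

\begin{corollary}\label{products}
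Let $\psi$ be the minimal inclusion of $\prod_{i=1}^p\s^{m_i}(\sqrt{m_i/m})$ in $\s^n$, where $m=\sum m_i$ and $n=m+p-1$. Then, for both functionals and all $r\geq2$, the map $\varphi$ has index $1$ and nullity $\frac12(n+1)(n+2)+p-1$.
\end{corollary}

For $r=2$ and $M$ the Clifford torus we recover the values $1$ and $11$ obtained in \cite{MOR2}.
\end{example}

\begin{example}
For an integer $k\geq1$, consider the closed curve
\[
\varphi_{r,k}:\s^1\to\s^2\,,\qquad \gamma\mapsto\big(s\cos(k\gamma),\,s\sin(k\gamma),\,c\big)\,.
\]
The following statement was proved in \cite{MOR} for $r=2$ and in \cite{BMOR} for $r=3,4$. In the latter paper it was conjectured for all $r$.

\begin{theorem}\label{circle}
For all $r\geq2$ and $k\geq1$ we have $\Index(\varphi_{r,k})=2k-1$ and $\nul(\varphi_{r,k})=3$.
\end{theorem}
\end{example}

\begin{example}
In the previous examples the two functionals behave in the same way, and the same phenomenon occurs for the weak solutions of \cite{MRS}. The question whether they can be distinguished by their stability properties is the motivation of \cite{B4}. To answer it, let $\T_\rho=\s^1\times\s^1(\rho)$ be the flat torus with arc length coordinates $(\gamma,\vartheta)$, and consider the equivariant maps
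\begin{equation}\label{equiv}
\varphi_\alpha:\T_\rho\to\s^2\subset\mathbb C\times\R\,,\qquad(\gamma,\vartheta)\mapsto\big(\sin\alpha(\vartheta)\,e^{i\gamma},\ \cos\alpha(\vartheta)\big)\,.
\end{equation}
The constant $\alpha^*=\arcsin s$ gives the map \eqref{map} with $\psi=e^{i\gamma}$.

\begin{theorem}\label{torus}
Let $r\geq4$. Each of the following statements holds for some $\rho\in(\sqrt r/2,\sqrt r)$.
\begin{itemize}
\item[(i)] $\Index^{ES}(\varphi_{\alpha^*})\leq\Index(\varphi_{\alpha^*})-2$.
\item[(ii)] There is a smooth map \eqref{equiv} which is $r$-harmonic and not ES-$r$-harmonic.
\item[(iii)] There is a smooth map \eqref{equiv} which is ES-$r$-harmonic and not $r$-harmonic.
\end{itemize}
\end{theorem}

We are not aware of earlier examples with these properties.
\end{example}

\section{Proof of the results}\label{proofs}

We rescale the metric of $M$ so that $\Lambda=1$. We divide all integrals by the volume of $M$, and we write $(\cdot,\cdot)$ and $\|\cdot\|$ for the resulting $L^2$ product and norm. We shall often use $qs^2=c^2$.

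Put $\mu=c^2$. Taylor's formula for $x^q$ at $\mu$ reads
\begin{equation}\label{poly}
x^q=q\mu^{q-1}\big(x-1+2s^2\big)+(x-\mu)^2\,G(x)\,,\qquad G(x)=\sum_{j=0}^{q-2}(j+1)\,\mu^j\,x^{q-2-j}\,,
\end{equation}
because $(q-1)\mu/q=1-2s^2$. Here $G=0$ if $q=1$. Note that the coefficients of $G$ are nonnegative.

For an arbitrary smooth map $\Phi:M\to N$, we consider two nonnegative symmetric operators on $\Phi^{-1}TN$-valued forms:
\[
L=dd^*\quad\text{on $1$-forms}\,,\qquad L^{ES}=(d+d^*)^2\quad\text{on forms of odd degree}\,.
\]
We also define
\[
F(\Phi)=E_2(\Phi)-(1-2s^2)E_1(\Phi)\,,\qquad\Omega(\Phi)=-d\tau(\Phi)-\mu\,d\Phi\,.
\]
Linear combinations of $E_1$ and $E_2$ have been studied in their own right, see \cite{B1}.

\begin{lemma}\label{taylor}
For every smooth map $\Phi$,
\[
E_r(\Phi)=q\mu^{q-1}F(\Phi)+\tfrac12\big(G(L)\Omega,\Omega\big)\,,\qquad
E_r^{ES}(\Phi)=q\mu^{q-1}F(\Phi)+\tfrac12\big(G(L^{ES})\Omega,\Omega\big)\,.
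\]
\end{lemma}

\begin{proof}
Since $L^q=d\,\overline\Delta^{\,q-1}d^*$ and $d+d^*$ is symmetric, \eqref{Er} and \eqref{ES} become
\[
2E_r(\Phi)=(L^q\,d\Phi,d\Phi)\,,\qquad 2E^{ES}_r(\Phi)=\big((L^{ES})^q\,d\Phi,d\Phi\big)\,.
\]
We have $d(d\Phi)=0$, and so $L\,d\Phi=L^{ES}d\Phi=-d\tau(\Phi)$. Hence, for either operator, $(L\,d\Phi,d\Phi)=2E_2(\Phi)$ and $(L-\mu)d\Phi=\Omega$. Now substitute the operator for $x$ in \eqref{poly}.
\end{proof}

From now on $N=\s^{n+1}$ and $\varphi$ is the map \eqref{map}. We regard a section of $\varphi^{-1}T\s^{n+1}$ as a function $V:M\to\R^{n+2}$ orthogonal to $\varphi$. The operator $\Delta$ and the ordinary differential $d_0$ act on its components. We denote by $\Pi_\Phi$ the orthogonal projection onto $\Phi^\perp$.

\begin{proposition}\label{hessian}
The map $\varphi$ is a proper critical point of $E_r$ and of $E_r^{ES}$, and
\begin{equation}\label{H}
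\begin{aligned}
H(V,V)&=q\mu^{q-1}Q(V)+\big(G(L)Z(V),Z(V)\big)\,,\\
H^{ES}(V,V)&=q\mu^{q-1}Q(V)+\big(G(L^{ES})Z(V),Z(V)\big)\,,
\end{aligned}
\end{equation}
where
\begin{align}
Q(V)&=\big(\Delta(\Delta-1)V,V\big)-4\,\|\langle d\varphi,d_0V\rangle\|^2\,,\label{Q}\\
Z(V)&=\Pi_\varphi\big[d_0(\Delta-1)V\big]-2\langle d\varphi,d_0V\rangle\,d\varphi\,.\label{Z}
\end{align}
In particular, both Hessians are bounded below by $q\mu^{q-1}Q$.
\end{proposition}

\begin{proof}
For a map into the unit sphere, $\tau(\Phi)=-\Delta\Phi+|d\Phi|^2\Phi$ and $|\tau(\Phi)|^2=|\Delta\Phi|^2-|d\Phi|^4$. Therefore
\begin{align}
2F(\Phi)&=\big(\Delta(\Delta-1)\Phi,\Phi\big)-\big\||d\Phi|^2-s^2\big\|^2+s^4\,,\label{F}\\
\Omega(\Phi)&=\Pi_\Phi\big[d_0(\Delta-1)\Phi\big]-\big(|d\Phi|^2-s^2\big)\,d\Phi\,.\label{Om}
\end{align}
At $\Phi=\varphi$, the function $(\Delta-1)\varphi=(0,-c)$ is constant and $|d\varphi|^2=s^2$. Thus $\varphi$ is a critical point of the right-hand side of \eqref{F} among \emph{all} maps $M\to\R^{n+2}$. It follows that $\varphi$ is critical for $F$, and that the Hessian of $F$ is the restriction of the unconstrained Hessian, which is \eqref{Q}.

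By \eqref{Om} we have $\Omega(\varphi)=0$, and $\Omega(\varphi_t)=tZ(V)+O(t^2)$ along any variation with velocity $V$. So the remainder in the first formula of Lemma~\ref{taylor} equals $\frac12t^2(G(L)Z,Z)+O(t^3)$, with $L$ computed at $\varphi$. The same holds for $L^{ES}$. This proves criticality and \eqref{H}. Finally, $\tau(\varphi)=-sc\,\eta\neq0$, where $\eta=(c\,\psi,-s)$. The last assertion holds because $G(L)$ and $G(L^{ES})$ are nonnegative.
\end{proof}

\begin{lemma}\label{negative}
We have $H(\eta,\eta)=H^{ES}(\eta,\eta)=-2\mu^q<0$. Moreover, both indices are at most $n+2$ times the number of eigenvalues of $\Delta$ in $(0,3)$, counted with multiplicity.
\end{lemma}

\begin{proof}
The function $(\Delta-1)\eta$ is constant and $\langle d\varphi,d_0\eta\rangle=sc$. Hence $Q(\eta)=-4s^2c^2$ and $Z(\eta)=-2sc\,d\varphi$. Since $\Omega(\varphi)=0$, both $L$ and $L^{ES}$ act on $d\varphi$ as multiplication by $\mu$. As $G(\mu)=\frac12q(q-1)\mu^{q-2}$, both Hessians equal
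\[
-4qs^2\mu^q+2q(q-1)s^4\mu^{q-1}=\mu^q\big(-4c^2+2c^2-2s^2\big)=-2\mu^q\,.
\]
Next, $4\langle d\varphi,d_0V\rangle^2\leq4s^2|d_0V|^2\leq2|d_0V|^2$, so that $Q(V)\geq(\Delta(\Delta-3)V,V)$. This is nonnegative when the components of $V$ are orthogonal to the eigenfunctions with eigenvalue in $(0,3)$.
\end{proof}

\subsection{Proof of Theorem~\ref{general}}

After our rescaling, $\lambda_1=1$ and $\theta=\lambda_2$ satisfies $\theta>4/3$ and $\theta-1\geq1/q$. Every section can be written uniquely as
\[
V=\Big(X,\,-\frac sc\,u\Big)\,,\qquad u=\langle X,\psi\rangle\,,
\]
where $X:M\to\R^{n+1}$ is arbitrary. Put $w=\langle(\Delta-1)X,\psi\rangle$. The product rule for $\Delta u$ gives
\begin{equation}\label{div}
2\langle d\psi,d_0X\rangle=w+(2-\Delta)u\,.
\end{equation}
Since $s^2/c^2=1/q$, formula \eqref{Q} becomes
\begin{equation}\label{QX}
Q(V)=\big(\Delta(\Delta-1)X,X\big)+\frac1q\big(\Delta(\Delta-1)u,u\big)-s^2\,\|w+(2-\Delta)u\|^2\,.
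\end{equation}
Let $\mathcal H$ be the hyperplane of sections with $\int_Mu\,dv_M=0$. It does not contain $\eta$, for which $u=c$. Let $\mathcal K\subset\mathcal H$ be the space of sections with
\[
X=b+X_1\,,\qquad b\in\R^{n+1}\,,\quad\Delta X_1=X_1\,,\quad\langle X_1,\psi\rangle\equiv0\,.
\]
For $V\in\mathcal K$, the function $(\Delta-1)V=(-b,0)$ is constant. Also, \eqref{div} applied to $X_1$ gives $\langle d\varphi,d_0V\rangle=0$. So $Z(V)=0$, and $V$ lies in the kernel of the bilinear form of $Q$. By \eqref{H}, $\mathcal K$ is contained in the kernel of both Hessians.

\begin{lemma}\label{positive}
If $V\in\mathcal H$, then $Q(V)\geq0$, with equality only if $V\in\mathcal K$.
\end{lemma}

\begin{proof}
Subtracting an element of $\mathcal K$, we may assume that $X$ has mean value zero. By (a), $X=X_1+X'$, where $\Delta X_1=X_1$ and $X'$ involves only eigenvalues $\lambda\geq\theta$. Since $|w|\leq|(\Delta-1)X|$ at every point,
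\begin{equation}\label{step1}
\big(\Delta(\Delta-1)X,X\big)=\|(\Delta-1)X\|^2+\big((\Delta-1)X,X\big)\geq\|w\|^2+(\theta-1)\|X'\|^2\,.
\end{equation}
Let $u_\lambda$ and $w_\lambda$ be the components of $u$ and $w$ in the eigenspace of $\Delta$ with eigenvalue $\lambda$. We have $u_0=0$ by assumption, and $w_0=(X,(\Delta-1)\psi)=0$. In each eigenspace we complete the square:
\[
\|w_\lambda\|^2-s^2\|w_\lambda+(2-\lambda)u_\lambda\|^2=c^2\Big\|w_\lambda-\frac{2-\lambda}q\,u_\lambda\Big\|^2-\frac{(2-\lambda)^2}q\,\|u_\lambda\|^2\,.
\]
As $\lambda(\lambda-1)-(2-\lambda)^2=3\lambda-4$, from \eqref{QX} and \eqref{step1} we obtain
\begin{equation}\label{step2}
Q(V)\geq\frac1q\sum_{\lambda\geq\theta}(3\lambda-4)\|u_\lambda\|^2+(\theta-1)\|X'\|^2-\frac1q\,\|u_1\|^2\,.
\end{equation}
By (c), the function $\langle X_1,\psi\rangle$ is orthogonal to $u_1$. Thus $\|u_1\|^2=(X',u_1\psi)$, and so $\|u_1\|\leq\|X'\|$. Now (b) shows that the right-hand side of \eqref{step2} is nonnegative.

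Suppose that $Q(V)=0$. Then $u=u_1$ and $\|u_1\|=\|X'\|$, which forces $X'=u_1\psi$. Equality must also hold in \eqref{step1}. Therefore
\[
(\Delta-1)X=u_1\psi-2\,d\psi(\nabla u_1)
\]
is everywhere proportional to $\psi$, that is, $d\psi(\nabla u_1)=0$. Since $\psi$ is an immersion, $u_1$ is constant and hence zero. Thus $X'=0$ and $u=0$, so $V\in\mathcal K$.
\end{proof}

By Proposition~\ref{hessian} and Lemma~\ref{positive}, $H$ is nonnegative on the hyperplane $\mathcal H$. By Lemma~\ref{negative}, it is negative on $\eta$. So its index is $1$.

Let $V=a\,\eta+V'$, with $a\in\R$ and $V'\in\mathcal H$, belong to the kernel of $H$. Then
\[
0\leq q\mu^{q-1}Q(V')\leq H(V',V')=a^2H(\eta,\eta)\,.
\]
It follows that $a=0$ and $V'\in\mathcal K$. Hence the kernel is $\mathcal K$, whose dimension is the stated one. The same argument applies to $H^{ES}$. \qed

\subsection{Proof of Corollary~\ref{products} and Theorem~\ref{sphere}}

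On the factor $\s^{m_i}(\sqrt{m_i/m})$, the first two positive eigenvalues are $m$ and $2m(m_i+1)/m_i$. On the product we therefore have $\lambda_1=m$ and $\lambda_2\geq2m$, and the first eigenfunctions are the linear functions. They are odd under the antipodal map, so (c) holds too.

The solutions of $\Delta X=mX$ are the maps $X=B\psi$, with $B$ a square matrix of order $n+1$. The condition $\langle B\psi,\psi\rangle\equiv0$ involves only the symmetric part of $B$. Changing the sign of one factor at a time, we see that this part is block diagonal. Letting one factor vary, we see that its blocks are multiples $b_i$ of the identity, subject only to $\sum m_ib_i=0$. The nullity is thus $n+1+\frac12n(n+1)+p-1$, which proves Corollary~\ref{products}.

The case $p=1$ gives the numbers in Theorem~\ref{sphere}. By invariance, the restrictions of the Killing fields of $\s^{m+1}$ lie in the kernel. They fill it, because they form a space of dimension $(m+1)(m+2)/2$. Finally, $\eta$ is the unit normal field. \qed

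\subsection{Proof of Theorem~\ref{circle}}

Here the lower bound $Q$ is not enough, and we evaluate \eqref{H} exactly. We use the coordinate $t=k\gamma\in\R/2\pi k\mathbb Z$, so that $\psi=e^{it}$. As in \cite{MOR}, we work in the orthonormal frame $T=(i\psi,0)$, $\eta=(c\,\psi,-s)$. It satisfies
\begin{equation}\label{frame}
\nabla_tT=-c\,\eta\,,\qquad\nabla_t\eta=c\,T\,.
\end{equation}
For $\omega=j/k$, with $j\geq1$ an integer, let $\mathcal S_\omega$ be the plane of sections
\begin{equation}\label{block}
V=A\sin(\omega t)\,T+B\cos(\omega t)\,\eta\,,\qquad A,B\in\R\,,
\end{equation}
and let $\mathcal S'_\omega$ be its translate by a quarter of a period. Together with $T$ and $\eta$, these planes span a dense subspace.

The Hessian is invariant under the translations of $t$ and under $t\mapsto-t$, each combined with the corresponding isometry of $\s^2$. The translations separate different frequencies. The reflection acts as $+1$ on $\mathcal S_\omega$ and as $-1$ on $\mathcal S_\omega'$. Thus all these spaces are mutually $H$-orthogonal, and $H$ has the same signature on $\mathcal S_\omega$ and $\mathcal S'_\omega$. The field $T$ comes from a rotation, so it lies in the kernel, while $H(\eta,\eta)<0$. It remains to study $\mathcal S_\omega$.

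For a function $f(x)$ and for $V$ as in \eqref{block}, we set
\[
\delta[f]=\frac{f(c+\omega)-2f(c)+f(c-\omega)}{4\omega^2}\,,\qquad S=\omega A+cB\,,\qquad\beta=(\omega^2-1)B\,.
\]

\begin{lemma}\label{closed}
On $\mathcal S_\omega$ we have $H(V,V)=\delta\big[x^{2q}(Sx+\beta)^2\big]+\frac12\,c^{2q}\beta B$.
\end{lemma}

\begin{proof}
In $\mathbb C\times\R$ we have $V=(X,-sB\cos(\omega t))$, where
\[
X=\tfrac12(cB+A)\,e^{i(1+\omega)t}+\tfrac12(cB-A)\,e^{i(1-\omega)t}\,.
\]
Moreover, $\langle d\varphi,d_0V\rangle=sS\cos(\omega t)$. Put $p_\pm=(1\pm\omega)S+c\beta$, and observe that
\[
\omega(1\pm\omega)(cB\pm A)=\pm p_\pm\,,\qquad(1\pm\omega)^2-1=\omega(\omega\pm2)\,.
\]
Then \eqref{Q} gives
\begin{align*}
Q(V)&=\frac{\omega+2}{4\omega}\,p_+^2+\frac{\omega-2}{4\omega}\,p_-^2+\frac{s^2}2\,\omega^2\beta B-2s^2S^2\\
&=\tfrac12(1+4c^2+\omega^2)S^2+3cS\beta+\tfrac12\beta^2+\tfrac12s^2\beta B\,.
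\end{align*}
Let $\ell(x)=(Sx+\beta)^2$. Since $\delta[\ell]=\frac12S^2$ and $\delta[x^2\ell]=(3c^2+\frac12\omega^2)S^2+3cS\beta+\frac12\beta^2$, this means
\begin{equation}\label{Qcircle}
Q(V)=\delta\big[(x^2-1+2s^2)\,\ell\big]+\tfrac12s^2\beta B\,.
\end{equation}
Next,
\[
\frac{d}{dt}(\Delta-1)V=\Big(\frac{i\psi}2\big[(2+\omega)p_+e^{i\omega t}+(2-\omega)p_-e^{-i\omega t}\big]\,,\ s\omega\beta\sin(\omega t)\Big)\,.
\]
We take the components along $T$ and $\eta$ and identify $1$-forms with sections. Then \eqref{Z} gives
\begin{align*}
Z(V)&=\big[(2c^2+\omega^2)S+2c\beta\big]\cos(\omega t)\,T-\omega(3cS+\beta)\sin(\omega t)\,\eta\\
&=\tfrac12(2c+\omega)\,z_+U_++\tfrac12(2c-\omega)\,z_-U_-\,,
\end{align*}
where
\[
z_\pm=(c\pm\omega)S+\beta\,,\qquad U_\pm=\cos(\omega t)\,T\mp\sin(\omega t)\,\eta\,.
\]
The sections $U_\pm$ are orthonormal in $L^2$, and $LU_\pm=(c\pm\omega)^2U_\pm$ by \eqref{frame}. At $x=c\pm\omega$ we have $(x^2-\mu)^2=\omega^2(2c\pm\omega)^2$ and $\ell(x)=z_\pm^2$. Hence
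\begin{equation}\label{Zcircle}
\big(G(L)Z,Z\big)=\delta\big[(x^2-\mu)^2G(x^2)\,\ell\big]\,.
\end{equation}
We insert \eqref{Qcircle} and \eqref{Zcircle} into \eqref{H}. The conclusion follows from \eqref{poly}, with $x^2$ in place of $x$, and from $qs^2=\mu$.
\end{proof}

\begin{lemma}\label{signs}
On $\mathcal S_\omega$, the form $H$ has signature $(+,-)$ if $\omega<1$, $(+,0)$ if $\omega=1$, and $(+,+)$ if $\omega>1$.
\end{lemma}

\begin{proof}
If $\omega=1$, then $\beta=0$ and $H(V,V)=\delta[x^{2r}]\,S^2$. The coefficient is positive by strict convexity.

If $\omega\neq1$, then $(z_+,z_-)$ are linear coordinates on $\mathcal S_\omega$, with
\[
2(cS+\beta)=z_++z_-\,,\qquad2\omega\beta=(\omega-c)z_++(\omega+c)z_-\,.
\]
Put $a_\pm=(1\pm\omega/c)^{2q}$. By Lemma~\ref{closed}, the matrix of $8\omega^2(\omega^2-1)c^{-2q}H$ in these coordinates is
\[
\begin{pmatrix}2(\omega^2-1)a_++1+c^2-2c\omega&s^2\\ s^2&2(\omega^2-1)a_-+1+c^2+2c\omega\end{pmatrix}.
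\]
Its determinant is $4(\omega^2-1)\Theta$, where
\[
\Theta=(\omega^2-1)a_+a_-+\frac{1+c^2}2\,(a_++a_-)+c\omega(a_+-a_-)-c^2\,.
\]
We have $a_+\geq a_-$, and $a_++a_-\geq2$ by convexity. Therefore $\Theta\geq1+(\omega^2-1)a_+a_-$.

If $\omega>1$, the determinant and the lower right entry are positive, so $H$ is positive definite. If $\omega<1$, then $\omega^2/c^2<2$ and so $a_+a_-=(1-\omega^2/c^2)^{2q}\leq1$. This gives $\Theta\geq\omega^2>0$, and the determinant is negative.
\end{proof}

There are $k-1$ frequencies $\omega=j/k$ smaller than $1$, and each occurs in two planes. Adding the contributions of $\eta$ and $T$, we obtain index $1+2(k-1)$ and nullity $1+2$. \qed

\section{Reduced index and comparison of the two functionals}\label{reduced}

In this section $r\geq4$, $M=\T_\rho$, $\psi=e^{i\gamma}$ and $\varphi=\varphi_{\alpha^*}$. The frame $T,\eta$ satisfies \eqref{frame} in the $\gamma$ direction and is parallel in the $\vartheta$ direction.

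The group $O(2)$ acts on $\gamma$ and, correspondingly, on $\s^2$. The maps \eqref{equiv} are equivariant, and the invariant sections along $\varphi$ are the fields $f(\vartheta)\eta$. Following \cite{MOR}, we first compute the Hessians on these fields.

\begin{proposition}\label{reducedH}
We have $H^{ES}(V,V)\geq H(V,V)$ for every section $V$. If $V=f(\vartheta)\eta$, with $f''=-\lambda f$ and $\|f\|=1$, then $H(V,V)=P(\lambda)$ and $H^{ES}(V,V)=P^{ES}(\lambda)$, where
\begin{align*}
P^{ES}(\lambda)&=q\mu^{q-1}\big[\lambda^2+(c^2-s^2)\lambda-4s^2c^2\big]+G(\lambda+\mu)\big[\lambda(\lambda-s^2)^2+c^2(\lambda-2s^2)^2\big]\,,\\
P(\lambda)&=P^{ES}(\lambda)-c^2s^4\lambda\ \frac{G(\lambda+\mu)-G(0)}{\lambda+\mu}\,.
\end{align*}
Both are monic polynomials of degree $r$, and $P(\lambda)<P^{ES}(\lambda)$ for $\lambda>0$.
\end{proposition}

\begin{proof}
Since $\varphi$ has rank one, the bundle $\varphi^{-1}T\s^2$ is flat and $d^2=0$. On $1$-forms we thus have $L^{ES}=L+L'$, where $L'=d^*d$ and $LL'=L'L=0$. By \eqref{H},
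\begin{equation}\label{diff}
H^{ES}(V,V)-H(V,V)=\big((G(L')-G(0))Z,Z\big)\geq0\,.
\end{equation}
Now let $V=f\eta=(cf\psi,-sf)$. Then $(\Delta-1)V=(c\lambda f\psi,-s(\lambda-1)f)$ and $\langle d\varphi,d_0V\rangle=scf$. From \eqref{Q} and \eqref{Z} we find
\[
Q(V)=\lambda^2+(c^2-s^2)\lambda-4s^2c^2\,,\qquad Z=c(\lambda-2s^2)f\,T\,d\gamma+(\lambda-s^2)f'\,\eta\,d\vartheta\,.
\]
The torus and the bundle are flat, so $dd^*+d^*d$ acts on the coefficients of a form as $\overline\Delta$. By \eqref{frame}, $L^{ES}Z=(\lambda+\mu)Z$. This gives the formula for $P^{ES}$.

Moreover, $dZ=cs^2f'\,T\,d\gamma\wedge d\vartheta$ is an eigenform of $dd^*$ with eigenvalue $\lambda+\mu$. Hence $((L')^jZ,Z)=(\lambda+\mu)^{j-1}c^2s^4\lambda$ for $j\geq1$, and \eqref{diff} gives the formula for $P$. The last statement holds because $G$ is monic of degree $r-3\geq1$ and has nonnegative coefficients.
\end{proof}

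\begin{lemma}\label{zeros}
Both $P$ and $P^{ES}$ are negative on $[0,s^2]$ and positive on $[4s^2,+\infty)$.
\end{lemma}

\begin{proof}
Put $\lambda=s^2y$. By \eqref{poly},
\[
\frac{P^{ES}(\lambda)}{\mu^{q+1}}=\frac{y^2+(q-1)y}q-4+\Gamma(y)\Big[\frac yq\,(y-1)^2+(y-2)^2\Big]\,,\qquad\Gamma(y)=\sum_{j=2}^q\binom qj\frac{y^{j-2}}{q^j}\,.
\]
For $0\leq y\leq1$ we have $\Gamma(y)\leq\sum_{j\geq2}1/j!<3/4$ and $(y-2)^2\leq4-3y$. As $q\geq3$, the expression above is at most
\[
y-4+\frac34\Big(\frac y3+4-3y\Big)=-1-y<0\,.
\]
The same sign follows for $P\leq P^{ES}$. For $y\geq4$ we have $Q(V)=s^4\,[y^2+(q-1)y-4q]>0$, and both polynomials are at least $q\mu^{q-1}Q(V)$.
\end{proof}

\subsection{Proof of Theorem~\ref{torus}}

We use $\lambda=\rho^{-2}$ as a parameter. The range $s^2<\lambda<4s^2$ corresponds to $\sqrt r/2<\rho<\sqrt r$.

(i) At the first positive zero of $P$ we have $P^{ES}>0$. So for $\lambda$ slightly smaller than this zero we have $P(\lambda)<0<P^{ES}(\lambda)$ and $s^2<\lambda<4s^2$.

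Let $\mathcal E$ be the span of $\cos(\vartheta/\rho)\,\eta$ and $\sin(\vartheta/\rho)\,\eta$. Both Hessians are invariant under $O(2)$ and under the translations of $\vartheta$. Hence $\mathcal E$ and its $L^2$-orthogonal complement $\mathcal E^\perp$ are orthogonal for both of them. On $\mathcal E$, the index of $H$ is $2$ and that of $H^{ES}$ is $0$. On $\mathcal E^\perp$ we have $H^{ES}\geq H$, and the indices are finite by Lemma~\ref{negative}. This proves (i).

(ii) By the principle of symmetric criticality \cite{Pa}, $\varphi_\alpha$ is critical for $E_r$ if and only if $\alpha$ is critical for the reduced functional $\alpha\mapsto E_r(\varphi_\alpha)$. Indeed, the Euler--Lagrange field of $\varphi_\alpha$ is $O(2)$-invariant, so it is of the form $f(\vartheta)\,\partial/\partial\alpha$. The same holds for $E_r^{ES}$.

In the variable $\xi=\vartheta/\rho\in\R/2\pi\mathbb Z$, the two reduced equations take the form
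\[
\mathcal N(\lambda,\alpha)=0\,,\qquad\mathcal N^{ES}(\lambda,\alpha)=0\,.
\]
Their left-hand sides are polynomials in $\sqrt\lambda$, $\sin\alpha$, $\cos\alpha$ and $\alpha',\ldots,\alpha^{(2r)}$, and they preserve even functions. So they define smooth maps from $(0,+\infty)\times W^{2r+1,2}_{\rm even}$ to $W^{1,2}_{\rm even}$, which vanish at $\alpha=\alpha^*$ for every $\lambda$. By Proposition~\ref{reducedH}, their linearisations at $\alpha^*$ multiply $\cos(j\xi)$ by $P(j^2\lambda)$ and $P^{ES}(j^2\lambda)$ respectively.

By Lemma~\ref{zeros}, there is a zero $\lambda_*\in(s^2,4s^2)$ at which $P$ changes sign. The same lemma gives $P(j^2\lambda_*)\neq0$ for $j=0$ and for $j\geq2$. Since $P$ has degree $r$, the linearisation at $\lambda_*$ is an isomorphism between the orthogonal complements of $\cos\xi$.

We apply the Lyapunov--Schmidt reduction. For $(\lambda,\varepsilon)$ near $(\lambda_*,0)$, the implicit function theorem solves the component of $\mathcal N=0$ orthogonal to $\cos\xi$ in the form
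\[
\alpha=\alpha^*+\varepsilon\cos\xi+v(\lambda,\varepsilon)\,,\qquad v\perp\cos\xi\,.
\]
We have $v=O(\varepsilon^2)$, because the linearisation is diagonal. The remaining component is a scalar equation
\[
\varepsilon\,\big(P(\lambda)+O(\varepsilon)\big)=0\,.
\]
As $P$ changes sign at $\lambda_*$, the intermediate value theorem yields nonconstant solutions $(\lambda_i,\alpha_i)$ converging to $(\lambda_*,\alpha^*)$. The coefficient of $\alpha^{(2r)}$ in the linearised equation is $(-\lambda)^r\neq0$. So for large $i$ the equation can be solved for the highest derivative, and $\alpha_i$ is smooth. Thus $\varphi_{\alpha_i}$ is $r$-harmonic.

On the other hand, $P^{ES}(\lambda_*)\neq0$ by Proposition~\ref{reducedH}, and $P^{ES}(j^2\lambda_*)\neq0$ for $j\neq1$ by Lemma~\ref{zeros}. The linearisation of $\mathcal N^{ES}$ at $(\lambda_*,\alpha^*)$ is therefore invertible. By the implicit function theorem, every even solution of $\mathcal N^{ES}=0$ near this point has $\alpha\equiv\alpha^*$. Hence $\varphi_{\alpha_i}$ is not ES-$r$-harmonic for large $i$.

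(iii) The proof of (ii) used only Lemma~\ref{zeros}, the fact that $P$ and $P^{ES}$ are monic of degree $r$, and the fact that they have no common positive zero. So it applies with the roles of the two functionals exchanged. \qed

\subsection{Further developments}

Proposition~\ref{hessian} holds for every eigenmap, and the bound on the index in Lemma~\ref{negative} does not depend on $r$. It would be interesting to find the exact index when the hypotheses of Theorem~\ref{general} fail, for instance for the Veronese immersions.

The proof of Proposition~\ref{hessian} rests on the relation $d\tau(\varphi)=-\mu\,d\varphi$. This relation does not hold for the proper $r$-harmonic generalised Clifford hypersurfaces of \cite{MR}, and their index is not determined here.

\end{document}
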